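# A short proof of the row-distance theorem for Haar orthogonal and Gaussian matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be an $n\times n$ standard Gaussian matrix and let $U$ be its Gram–Schmidt orthonormalization. González-Guillén, Palazuelos and Villanueva proved that all rows of $Y-\sqrt n\,U$, truncated to $m=\lfloor\alpha n\rfloor$ coordinates, have the same explicit length up to an error $O(m^\delta)$, for some $\delta<1/2$, with probability exponentially close to 1. We give a short, self-contained proof. Given a row of $U$, the corresponding row of $Y-\sqrt n\,U$ is, up to a small error, a Gaussian vector with independent coordinates, so a single Chernoff bound suffices. The proof gives every $\delta>0$, with explicit constants that do not depend on $\alpha$.

## 1. Introduction

Let $Y$ be an $n\times n$ matrix with independent $N(0,1)$ entries. Let $U$ be the orthogonal matrix obtained by applying the Gram–Schmidt procedure to the columns of $Y$. Write $F_i^m\in\mathbb R^m$ for the first $m$ coordinates of the $i$th row of $Y-\sqrt n\,U$, and $\|\cdot\|$ for the Euclidean norm. For $0<\alpha\le1$ put

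$$
\varphi(\alpha)=2-\frac43\,\frac{1-(1-\alpha)^{3/2}}{\alpha}
=\frac1\alpha\int_0^\alpha f(x)\,dx,
\qquad\text{where } f(x)=2-2\sqrt{1-x}.
$$

### Previous results

The following is the main theorem of González-Guillén, Palazuelos and Villanueva.

**Theorem A** ([4, Theorem 1.1]). *Fix $0<\alpha\le 1$ and let $m=\lfloor\alpha n\rfloor$. There are $0<\delta<1/2$ and $c>0$ such that, with probability $1-O(e^{-n^c})$,*

$$
\max_{1\le i\le n}\Big|\,\|F_i^m\|-\sqrt{\varphi(\alpha)m}\,\Big|=O(m^\delta).
$$

They give $\delta=2/5$ as an admissible value. They also indicate that other parameter choices give errors $O(m^{2/3+\varepsilon})$ for squared norms, which corresponds to $\delta=1/6+\varepsilon$. The theorem is applied to random quantum correlations in [3].

For the same coupling, Jiang [5] had shown that the largest absolute entry in the first $m$ columns of $Y-\sqrt n\,U$ tends to 0 in probability exactly when $m=o(n/\log n)$. Jiang and Ma [6] later showed that the Hilbert–Schmidt norm of the upper left $p\times q$ block tends to 0 in probability when $pq^2=o(n)$, and that this order is sharp. Neither result gives Theorem A. To my knowledge, the proof in [4] is the only one in the literature.

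### What is new

The contribution of this note is a much simpler proof of Theorem A. It yields the following stronger statement.

**Theorem 1.** *Let $0<\alpha\le1$ and $m=\lfloor\alpha n\rfloor\ge1$. For every $t>0$,*

$$
\mathbb P\Big(\max_{1\le i\le n}\Big|\,\|F_i^m\|-\sqrt{\varphi(\alpha)m}\,\Big|>4t+2\Big)\le 8n\,e^{-t^2/2}.
$$

To obtain Theorem A, with any $\delta\in(0,1/2)$, take $t=m^\delta$. The error is then at most $6m^\delta$. Since $m\ge\alpha n/2$, the failure probability is at most $8n\,e^{-m^{2\delta}/2}=O(e^{-n^\delta})$.

Other choices of $t$ are also useful. Taking $t=2\sqrt{\log n}$ gives an error of at most $8\sqrt{\log n}+2$ with probability at least $1-8/n$. Taking $t$ to be a small multiple of $\sqrt m$ gives any fixed relative error with failure probability $O(e^{-cn})$, which is the form used in [3].

The proof uses two classical facts, and both are proved in Section 2. The first is Bartlett's description [1] of the QR factorization of a Gaussian matrix. Tropp [8] used it to compare expectations of convex functions of Haar and Gaussian matrices, and the Riemann sum in Step 4 below appears in essentially the same form in his paper. The second is a Chernoff bound for sums of squares of normal variables, of the kind found in [7, Lemma 1] and [2, Lemma 8.1].

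## 2. Two classical lemmas

Almost surely $Y$ is invertible. Gram–Schmidt then gives the unique factorization $Y=UR$ with $U$ orthogonal and $R$ upper triangular with positive diagonal.

**Lemma 2** (Bartlett). *The matrices $U$ and $R$ are independent, and each row of $U$ is uniform on the unit sphere. The entries $R_{kj}$ with $k<j$ are independent $N(0,1)$ variables. The entry $R_{jj}$ is distributed as the norm of a standard Gaussian vector in $\mathbb R^{n-j+1}$.*

*Proof.* Let $O$ be a Haar orthogonal matrix independent of $Y$. The matrix $OY=(OU)R$ has the same law as $Y$, so $(OU,R)$ has the same law as $(U,R)$. Given $Y$, the matrix $OU$ is Haar distributed. Hence $U$ is Haar distributed and independent of $R$. In particular, its rows are uniform on the sphere.

Now condition on the first $j-1$ columns of $Y$. They determine the first $j-1$ columns of $U$ and of $R$. Complete these columns of $U$ to an orthonormal basis. In this basis the $j$th column of $Y$ has independent $N(0,1)$ coordinates $z_1,\dots,z_n$, whatever the earlier columns are. Finally, $R_{kj}=z_k$ for $k<j$, and $R_{jj}=\|(z_j,\dots,z_n)\|$. ∎

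**Lemma 3.** *Let $X$ be a vector of independent normal variables with arbitrary means and with variances in $[0,\sigma^2]$. Put $v=(\mathbb E\|X\|^2)^{1/2}$. For every $t>0$,*

$$
\mathbb P\big(\,\big|\|X\|-v\big|>\sigma t\,\big)\le 2e^{-t^2/2}.
$$

*Proof.* We may assume that $\sigma=1$ and $v>0$. Let $\xi\sim N(\mu,\tau^2)$ with $\tau^2\le1$, let $\lambda\in(-\infty,1/2)$, and put $q=1/(1-2\lambda\tau^2)$. Completing the square gives the equality in

$$
\log\mathbb E e^{\lambda\xi^2}=\tfrac12\log q+\lambda q\mu^2
\le\lambda q\,(\tau^2+\mu^2)\le\frac{\lambda}{1-2\lambda}\,\mathbb E\xi^2 .
$$

The first inequality is $\log q\le q-1=2\lambda\tau^2q$. The second holds because $\lambda q$ is nondecreasing in $\tau^2$, for either sign of $\lambda$.

For $w>0$ choose $\lambda=\frac12(1-v/w)$. Summing over the coordinates of $X$ gives

$$
\log \mathbb E\, e^{\lambda(\|X\|^2-w^2)}\le\lambda(vw-w^2)=-\tfrac12(w-v)^2 .
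$$

The number $\lambda$ has the sign of $w-v$. So Markov's inequality bounds each tail by $e^{-t^2/2}$, on taking $w=v+t$ and $w=v-t$. If $v-t\le0$, the lower tail is empty. ∎

## 3. Proof of Theorem 1

Put $p=2e^{-t^2/2}$. Fix $i$, write $F=F_i^m$, and let $u=(u_1,\dots,u_n)$ be the $i$th row of $U$. Let $s=\|(u_1,\dots,u_m)\|\le1$. Since $Y-\sqrt n\,U=U(R-\sqrt n\,I)$, the coordinates of $F$ are

$$
F_j=\sum_{k<j}u_kR_{kj}+(R_{jj}-\sqrt n\,)\,u_j,\qquad 1\le j\le m. \tag{1}
$$

**Step 1: replace the diagonal of $R$ by constants.** Define $X\in\mathbb R^m$ by substituting $\sqrt{n-j+1}$ for $R_{jj}$ in (1):

$$
X_j=\sum_{k<j}u_kR_{kj}-b_ju_j,\qquad b_j=\sqrt n-\sqrt{n-j+1}.
$$

By Lemmas 2 and 3, we have $|R_{jj}-\sqrt{n-j+1}\,|\le t$ for all $j\le m$, outside an event of probability at most $mp$. This event does not depend on $i$. Outside it, $|F_j-X_j|\le t|u_j|$ for all $j\le m$, so

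$$
\big|\,\|F\|-\|X\|\,\big|\le ts. \tag{2}
$$

**Step 2: condition on $u$.** Different coordinates of $X$ involve different columns of $R$. So by Lemma 2, given $u$, the $X_j$ are independent normal variables with means $-b_ju_j$ and variances $\sum_{k<j}u_k^2\le s^2$. In particular,

$$
\mathbb E\big[\|X\|^2\,\big|\,u\big]=\sum_{j=1}^m(m-j+b_j^2)\,u_j^2=\|Du\|^2,
$$

where $Dx=(d_1x_1,\dots,d_mx_m)$ and $d_j=(m-j+b_j^2)^{1/2}$. Lemma 3 shows that, outside an event of probability at most $p$,

$$
\big|\,\|X\|-\|Du\|\,\big|\le ts. \tag{3}
$$

**Step 3: remove the dependence on $u$.** Put $S=\frac1n\sum_{j\le m}d_j^2$. Since $0\le b_j\le\sqrt{j-1}$, we have $d_j\le\sqrt m$. This step concerns only the law of $u$, so we may write $u=g/\|g\|$ with $g$ standard Gaussian in $\mathbb R^n$. Then $\|Dg\|=\|g\|\,\|Du\|$ and $\|Du\|\le\sqrt m$, whence

$$
\big|\,\|Du\|-\sqrt S\,\big|
\le\sqrt{\frac mn}\;\big|\sqrt n-\|g\|\big|
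+\Big|\frac{\|Dg\|}{\sqrt n}-\sqrt S\,\Big| .
$$

Apply Lemma 3 to $g$ and to $Dg/\sqrt n$. Outside an event of probability at most $2p$,

$$
\big|\,\|Du\|-\sqrt S\,\big|\le 2t\sqrt{m/n}. \tag{4}
$$

**Step 4: compute $S$.** We have $\sum_{j\le m}(m-j)=\sum_{j\le m}(j-1)$, and

$$
j-1+b_j^2=2n-2\sqrt{n(n-j+1)}=n\,f\big(\tfrac{j-1}n\big).
$$

Thus $S$ is a Riemann sum:

$$
S=\sum_{k=0}^{m-1}f(k/n). \tag{5}
$$

The function $f$ increases from 0 to 2, so its average $\varphi$ also increases. As $m\le\alpha n<m+1$,

$$
S\le m\varphi(m/n)\le m\varphi(\alpha)\le n\int_0^\alpha f
\le n\int_0^{(m-1)/n}f+4\le S+4 .
$$

Hence $\big|\sqrt S-\sqrt{\varphi(\alpha)m}\,\big|\le2$.

Adding this to (2), (3) and (4) gives $\big|\|F\|-\sqrt{\varphi(\alpha)m}\,\big|\le4t+2$. The exceptional events for all $n$ rows together have probability at most $mp+3np\le8n\,e^{-t^2/2}$. This proves Theorem 1, and with it Theorem A. ∎

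## 4. Comparison with the original proof

The proof in [4] writes $F=G+H$, where $G$ and $H$ are, in our notation, the two terms of (1). It estimates $\|G\|^2$, $\|H\|^2$ and $\langle G,H\rangle$ in three separate propositions. Three difficulties account for most of its length, and none of them arises here.

1. **Random weights.** In [4] the columns of $Y$ are revealed one at a time, so the variance of each $G_j$ depends on the past. This is handled by cutting the sums into blocks, bounding them above and below, and tuning the block length. The same is done for $H$. Here we reveal the whole row $u$ first. This makes all the variances constant and does not change the law of $R$.

2. **The cross term.** To bound $\langle G,H\rangle$, the proof in [4] rebuilds the Gaussian matrix on a product of quotient spaces, extracts independent signs, and applies Hoeffding's inequality conditionally. Here, after Step 1, $H$ is just the conditional mean of $X$. Lemma 3 allows arbitrary means, so there is no cross term to estimate.

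3. **The endpoint $\alpha=1$.** The relative error bounds for $R_{jj}$ used in [4] degenerate as $j$ approaches $n$, so this case needs separate arguments. The additive bound in Step 1 is the same for every $j$.

The order of conditioning matters. If one conditioned on $R$ and applied concentration on the sphere to $u$, one would also need to control the operator norm and the Hilbert–Schmidt norm of a random triangular matrix. Conditioning on $u$ leaves only the deterministic diagonal map $D$. The proof therefore needs no isoperimetric, log-Sobolev or Hanson–Wright inequality, and no estimate for the norm of a random matrix.

## 5. The regime $m=o(n)$

The regime $m/n\to0$ is treated by a separate argument in [4, Corollary 1.2]. It also follows from the estimates above.

**Corollary 4.** *For all $1\le m\le n$, with probability at least $1-12n\,e^{-\sqrt m}$,*

$$
\max_{1\le i\le n}\Big|\,\|F_i^m\|-\frac m{\sqrt{2n}}\,\Big|
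\le\Big(\frac{17}{m^{1/4}}+\frac mn\Big)\frac m{\sqrt{2n}} .
$$

*Proof.* The claim is vacuous for $m\le3$. Let $m\ge4$ and take $t=\sqrt2\,m^{1/4}\le\sqrt m$, so that $p=2e^{-\sqrt m}$.

Step 3 used only the bound $d_j\le\sqrt m$. Applying it with every $d_j$ replaced by $\sqrt m$ gives

$$
s\le(\sqrt m+2t)/\sqrt n\le3\sqrt{m/n},
$$

outside an event of probability at most $2p$ for each row. So, outside an event of probability at most $6np$, the bounds (2)–(4) give, for all $i$,

$$
\big|\,\|F_i^m\|-\sqrt S\,\big|\le8t\sqrt{m/n}=\frac{16}{m^{1/4}}\cdot\frac m{\sqrt{2n}} .
$$

Since $f(x)=x+(1-\sqrt{1-x}\,)^2$, we have $x\le f(x)\le x(1+x)$ on $[0,1]$. By (5), the ratio $2nS/m^2$ lies in $[1-1/m,\,1+m/n]$, and hence so does its square root. The claim follows because $1/m\le m^{-1/4}$. ∎

The probability bound is nontrivial only when $\sqrt m>\log n$, and then $m^{-1/4}<(\log n)^{-1/2}$. So for $m=o(n)$, all rows satisfy $\|F_i^m\|=(1+o(1))\,m/\sqrt{2n}$ with probability at least $1-12n\,e^{-\sqrt m}$. This is [4, Corollary 1.2] with explicit constants.

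## References

[1] M. S. Bartlett, On the theory of statistical regression, *Proc. Roy. Soc. Edinburgh* 53 (1933), 260–283.

[2] L. Birgé, An alternative point of view on Lepski's method, in *State of the Art in Probability and Statistics*, IMS Lecture Notes Monogr. Ser. 36 (2001), 113–133.

[3] C. E. González-Guillén, C. H. Jiménez, C. Palazuelos and I. Villanueva, Sampling quantum nonlocal correlations with high probability, *Comm. Math. Phys.* 344 (2016), 141–154. arXiv:1412.4010.

[4] C. E. González-Guillén, C. Palazuelos and I. Villanueva, Euclidean distance between Haar orthogonal and Gaussian matrices, *J. Theoret. Probab.* 31 (2018), 93–118. arXiv:1412.3743.

[5] T. Jiang, How many entries of a typical orthogonal matrix can be approximated by independent normals?, *Ann. Probab.* 34 (2006), 1497–1529.

[6] T. Jiang and Y. Ma, Distances between random orthogonal matrices and independent normals, *Trans. Amer. Math. Soc.* 372 (2019), 1509–1553. arXiv:1704.05205.

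[7] B. Laurent and P. Massart, Adaptive estimation of a quadratic functional by model selection, *Ann. Statist.* 28 (2000), 1302–1338.

[8] J. A. Tropp, A comparison principle for functions of a uniformly random subspace, *Probab. Theory Related Fields* 153 (2012), 759–769. arXiv:1102.0534.
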